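# Pattern densities in binary words are universal and undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon asked which tuples of subsequence densities occur in long binary words, and what a typical word with given densities looks like. We show that both problems are universal. For each $d$, a single feasible region has every nonempty compact subset of $[0,1]^d$ as a face, up to a linear homeomorphism. When the constraints are linear combinations of densities, every such set occurs as the set of typical limit shapes at an interior point. Moreover, every bounded upper semicontinuous function occurs, after rescaling, as the entropy along an interior slice. We also prove that linear inequalities between pattern densities are undecidable, already for one fixed pattern length, both for binary words and for permutations. Kenyon's questions on semialgebraicity, analyticity and uniqueness all have negative answers.

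## 1. Introduction

For binary words $w$ and $x$, let $\rho_w(x)$ be the probability that a random subsequence of $x$ of length $|w|$ equals $w$. Let $\Omega$ be the set of measurable functions $f:[0,1]\to[0,1]$, modulo null sets. Put $f^1=f$, $f^0=1-f$, and
$$\rho_w(f)=k!\int_{0<t_1<\dots<t_k<1}\prod_{i=1}^k f^{w_i}(t_i)\,dt,\qquad k=|w|.$$
In the weak topology, $\Omega$ is compact and each $\rho_w$ is continuous. The vectors $(\rho_w(f))_w$ are exactly the limits of the vectors $(\rho_w(x))_w$ as $|x|\to\infty$ [7, 10].

The *feasible region* $E_k\subset\mathbb R^{2^k}$ is the set of vectors $(\rho_w(f))_{|w|=k}$. A *statistic* is a finite real linear combination of the $\rho_w$. It is *rational* if its coefficients are rational. Set
$$\operatorname{Ent}(f)=\int_0^1H(f),\qquad H(y)=-y\log y-(1-y)\log(1-y).$$
For a tuple $T$ of statistics, put
$$E_T=T(\Omega),\qquad S_T(\tau)=\max\{\operatorname{Ent}(f):T(f)=\tau\}.$$
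The *entropy* $S_T$ is upper semicontinuous. It is the exponential growth rate of the number of words with $T\approx\tau$. The maximizers, called *limit shapes*, describe the typical such words.

### Previous results

Hàn, Kiwi and Pavez-Signé [7] developed the limit theory. They proved that each piecewise polynomial $f$ is determined by finitely many densities.

Kenyon [10] found the feasible region for the patterns $\{1,w\}$, up to a constant depending on $w$. He also found the feasible region and the limit shapes for $\{0,10,\dots,1^k0\}$. For general sets of patterns he asked:

- Is the feasible region always semialgebraic?
- Is the entropy analytic in its interior?
- Is the limit shape unique there?

For graphs, Hatami and Norine [8] proved that linear density inequalities are undecidable. There are related results for weighted graphs [2], tournaments [4] and hypergraph Turán problems [12]. Cooper, Král' and Martins [5] proved a universality theorem for graph limits. The limit objects in these theories are functions of at least two variables.

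For words, Seki [16] proved that inequalities between exact subsequence counts are undecidable. His integer unknowns are letter counts, and their integrality disappears in the limit. In control theory, reachable sets and distance functions can fail to be subanalytic [1, 13]. I know of no earlier undecidability theorem for densities in words or in permutations.

### Results

**Theorem 1 (universality of feasible regions).** For every $d$ there are $k$ and a linear map $X:\mathbb R^{2^k}\to\mathbb R^d$ with the following property. For every nonempty compact $K\subset[0,1]^d$ there is a supporting hyperplane $\Pi$ of $E_k$ such that $X$ maps $\Pi\cap E_k$ homeomorphically onto $K$.

The length $k$ does not depend on $K$. Taking $K$ to be a Cantor set shows that, for all large $k$, the set $E_k$ is not semialgebraic. It is not even definable in any o-minimal expansion of the real field.

**Theorem 2 (universality of entropy and limit shapes).** For every $d$ there are a tuple $T$ of $d+4$ statistics, a tuple $X$ of $d$ statistics, and numbers $0<h_0<h_1$ such that:

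(a) For every upper semicontinuous $h:[0,1]^d\to[h_0,h_1]$ there is $\tau$ such that $\{\tau\}\times[0,1]^d$ lies in the interior of $E_{(T,X)}$ and
$$S_{(T,X)}(\tau,x)=h(x)\qquad\text{for all }x\in[0,1]^d.$$

(b) For every nonempty compact $K\subset[0,1]^d$ there is $\tau$ in the interior of $E_T$ such that $X$ maps the set of limit shapes at $\tau$ homeomorphically onto $K$.

**Theorem 3 (undecidability).** There is a fixed $k$ for which no algorithm decides, given integers $(c_w)_{w\in\{0,1\}^k}$, whether $\sum_wc_w\rho_w(f)\ge0$ for all $f\in\Omega$.

False inequalities can be enumerated, by testing rational step functions. Hence no sound, computably enumerable proof system proves all true inequalities of this length. This applies in particular to flag algebra certificates.

The results transfer to permutations, whose limits are called permutons [9, 11].

**Theorem 4 (permutations).**

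(a) There is a fixed $k$ for which no algorithm decides whether an integer linear inequality between densities of permutation patterns of length $k$ holds for all permutons.

(b) For every $d$ there is $k$ such that every nonempty compact $K\subset[0,1]^d$ is the bijective linear image of an affine section of the feasible region of permutation patterns of length $k$.

The constraints in Theorem 2 are linear combinations of densities. Uniqueness and analyticity also fail for a small set of individual patterns.

**Theorem 5.** For $T=(\rho_1,\rho_{10},\rho_{100},\rho_{110})$, the interior of $E_T$ contains a curve at every point of which there are at least two limit shapes and $S_T$ is not differentiable.

The pattern lengths in Theorems 1–4 are not optimized.

### Method

We compress a trigonometric function $G(p,s)$, $0\le s<\infty$, into the unit interval. Finitely many densities force $f$ to be this compressed function, up to a small correction that records the parameter $p$. The requirement $f\ge0$ then imposes infinitely many inequalities on $p$. The digits of finitely many frequencies decide which inequalities these are.

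Several ingredients have precedents. Forcing by integrating a square is used in [7]. Hakavuori [6] relates differential equations to identities between iterated integrals. Storing unlimited data in real parameters is the idea behind Boshernitzan's universal formulae [3]. Ouaknine and Worrell [15] connect positivity of trigonometric sums with Diophantine approximation. Our reduction from Hilbert's tenth problem follows the penalty strategy of [8].

## 2. The algebra of statistics

Write $Ig(t)=\int_0^tg$. Define $J_\varnothing=1$ and $J_{wa}=I(J_wf^a)$ for $a\in\{0,1\}$. Then $\rho_w=|w|!\,J_w(1)$. Call a linear combination of the $J_w$ a *running statistic*.

The product $J_vJ_w$ is the sum of $J_u$ over all shuffles $u$ of $v$ and $w$, counted with multiplicity. So running statistics form an algebra. This algebra contains $t$ and is closed under $Y\mapsto IY$ and $Y\mapsto I(Yf)$.

Consequently, polynomials in statistics are statistics, and so are integrals over $[0,1]$ of running statistics. Deleting a random letter from a sample expresses each density of length $k$ through those of length $k+1$. Thus every statistic can be written using patterns of any one sufficiently large length. All these operations are effective and preserve rationality.

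## 3. Forcing a family of functions

Throughout, $s=t/(1-t)$. A *wave family of order $A$* is a finite sum
$$G(p,s)=\sum_jP_j(p,s)\cos(\lambda_j(p)s),\qquad p\in\mathbb R^m,$$
where $P_j,\lambda_j$ are real polynomials and $\deg_sP_j\le A$. It is *rational* if these polynomials have rational coefficients. The function
$$g_p(t)=(1-t)^AG(p,s)$$
is bounded on $[0,1)$, locally uniformly in $p$.

**Lemma 6.** Let $G$ be a wave family and $Q$ a finite-dimensional space of polynomials in $t$. There is a polynomial $\Delta(p,f)$ in $p$, whose coefficients are statistics, such that for $f\in\Omega$:

(i) $\Delta(p,f)\ge0$, with equality if and only if $f\in g_p+Q$.

(ii) For every $R$ there is $C$, independent of $f$, with the following property. If $|p|\le R$, there is $q\in Q$ with $\|q\|_\infty\le C$ such that
$$\Big|\int_0^1(f-g_p-q)\varphi\Big|\le C\alpha^{-C}\|\varphi\|_{C^1}\,\Delta(p,f)^{1/2}$$
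for every $0<\alpha<1$ and every $\varphi\in C^1[0,1]$ vanishing on $[1-\alpha,1]$.

If $G$ is rational and $Q$ has a rational basis, then $\Delta$ is rational.

*Proof.* **An integral equation.** The even monic polynomial
$$L_p(\xi)=\prod_j(\xi^2+\lambda_j(p)^2)^{A+1}$$
satisfies $L_p(\partial_s)G=0$. Let $N$ be its degree. The operator $\Theta=(1-t)^2\partial_t+A(1-t)$ sends $(1-t)^AY(s)$ to $(1-t)^AY'(s)$. Hence $M_p=L_p(\Theta)$ annihilates $g_p$. Write
$$M_py=\sum_{j=0}^N\partial_t^j(a_jy),\qquad a_j\in\mathbb R[p,t],$$
and define, for bounded measurable $y$,
$$V_py=\sum_{j=0}^NI^{N+1-j}(a_jy).$$

By Section 2, $V_pf$ is a polynomial in $p$ whose coefficients are running statistics. Also $\partial_t^{N+1}V_pg_p=M_pg_p=0$, so $V_pg_p$ equals its Taylor polynomial of degree $N$ at $t=0$. It is therefore a polynomial in $(p,t)$. Its coefficients are rational if $G$ is rational.

**An estimate.** We claim that for $|p|\le R$, bounded measurable $y$, and $\varphi$ as in (ii),
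$$\Big|\int y\varphi\Big|\le C\alpha^{-C}\|\varphi\|_{C^1}\|V_py\|_2.\tag{1}$$

The formal adjoint $\Theta^*$ sends $(1-t)^{-A-2}\Psi(s)$ to $-(1-t)^{-A-2}\Psi'(s)$. So $\psi=(1-t)^{-A-2}\Psi(s)$ solves $M_p^*\psi=\varphi$ provided that
$$L_p(\partial_s)\Psi=\Psi_0,\qquad\text{where }\Psi_0(s)=(1-t)^{A+2}\varphi(t).$$
Factor $L_p(\xi)=\prod_{j=1}^N(\xi-i\mu_j)$, where the $\mu_j$ are real and bounded in terms of $R$. Put
$$\Psi_j(s)=-\int_s^\infty e^{i\mu_j(s-s')}\Psi_{j-1}(s')\,ds'.$$
Then $\Psi_j'=i\mu_j\Psi_j+\Psi_{j-1}$, so $\Psi=\Psi_N$ is a solution.

Every $\Psi_j$ vanishes for $s\ge\alpha^{-1}-1$, and $\|\Psi_j\|_\infty\le\alpha^{-1}\|\Psi_{j-1}\|_\infty$. The derivatives of $\Psi$ of order at most $N+1$ are combinations of $\Psi_0,\dots,\Psi_N,\Psi_0'$ with bounded coefficients. Thus $\psi$ vanishes on $[1-\alpha,1]$, and
$$\|\psi^{(N+1)}\|_\infty\le C\alpha^{-C}\|\varphi\|_{C^1}.$$
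Integrating by parts gives
$$\int y\varphi=\sum_j\int a_jy\,(-\partial_t)^j\psi=\int (V_py)\,(-\partial_t)^{N+1}\psi.$$
There are no boundary terms, because the primitives vanish at $0$ and $\psi$ vanishes near $1$. This proves (1). In particular, $V_p$ is injective on $L^\infty[0,1]$.

**The statistic.** Choose a basis $q_1,\dots,q_l$ of $Q$. Let $\Delta(p,f)$ be the Gram determinant in $L^2[0,1]$ of
$$V_pq_1,\ \dots,\ V_pq_l,\ V_p(f-g_p).$$
It has the required algebraic form, and
$$\Delta(p,f)=\det\big(\langle V_pq_i,V_pq_j\rangle\big)\cdot\min_{q\in Q}\|V_p(f-g_p-q)\|_2^2.$$
By injectivity and compactness, the matrix on the right is uniformly positive definite for $|p|\le R$. This gives (i).

The minimizing $q$ satisfies $\|V_pq\|_2\le\|V_p(f-g_p)\|_2$, so it is bounded in terms of $R$. Applying (1) to $y=f-g_p-q$ gives (ii). ∎

Next we make the parameter $p$ readable from $f$. Fix a wave family $G$ of order $A$, a polynomial $y(p)$, and $\varepsilon>0$. Put
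$$q_j=t^j(1-t)^{A+1}\quad(0\le j\le m),\qquad Q=\operatorname{span}(q_1,\dots,q_m).$$
Choose functionals $\ell_1,\dots,\ell_m$, each given by integration against a rational polynomial, with $\ell_i(q_j)=\delta_{ij}$ for $0\le j\le m$. Then
$$\hat p(f)=\varepsilon^{-1}(\ell_1(f),\dots,\ell_m(f))$$
is a tuple of statistics. The unique element of $y(p)q_0+\varepsilon g_p+Q$ on which $\hat p$ takes the value $p$ is
$$f_p=y(p)q_0+\varepsilon g_p+\varepsilon\sum_{j=1}^m\big(p_j-\ell_j(g_p)\big)q_j.\tag{2}$$
Apply Lemma 6 to $Q$ and the wave family $y(p)+\varepsilon(1+s)G(p,s)$ of order $A+1$. Its associated function is $y(p)q_0+\varepsilon g_p$. Define the statistic
$$D(f)=\Delta(\hat p(f),f).$$

**Lemma 7.**

(i) $D\ge0$ on $\Omega$, and its zeros are exactly the functions $f_p$ that lie in $\Omega$.

(ii) If $\liminf_{s\to\infty}G(p,s)<0$, then $f_p\notin\Omega$.

(iii) Let $s_0\ge0$, and let $\mathcal P$ be a compact set on which $1/8\le y\le1/4$. For all sufficiently small $\varepsilon$, we have $f_p\le1/3$ for every $p\in\mathcal P$. We also have $f_p\ge q_0/16$ for every $p\in\mathcal P$ such that $G(p,\cdot)\ge0$ on $[s_0,\infty)$.

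*Proof.* Part (i) follows from Lemma 6(i) and the definition of $f_p$. For the other parts, rewrite (2) as
$$f_p(t)=(1-t)^A\Big[\varepsilon G(p,s)+(1-t)\big(y(p)+\varepsilon r_p(t)\big)\Big].$$
Here $r_p$ is a polynomial in $t$, independent of $\varepsilon$ and bounded locally uniformly in $p$.

In case (ii), the bracket is negative at some $t<1$, and hence on an interval.

In case (iii), $f_p\le1/4+O(\varepsilon)$. For $s\le s_0$ we have $|G|\le C(1-t)$, uniformly on $\mathcal P$. So if $G\ge0$ on $[s_0,\infty)$, the bracket is everywhere at least $(1-t)(1/8-O(\varepsilon))$. ∎

## 4. One wave family that defines every compact set

We first build a clock: a function that is large except near a very sparse sequence of times.

Let $\eta\in(0,1)$ be the irrational number whose continued fraction convergents $a_n/b_n$ satisfy
$$b_{-1}=0,\qquad b_0=1,\qquad b_{n+1}=b_n^2+b_{n-1}.$$
That is, its $(n+1)$st partial quotient is $b_n$. The standard bounds $(b_{n+1}+b_n)^{-1}<|b_n\eta-a_n|<b_{n+1}^{-1}$ give $b_n^2|b_n\eta-a_n|\to1$. Define
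$$\Gamma(s)=\frac{1+\eta^2}{\pi^2}\,s^4\big(\sin^2\pi s+\sin^2\pi\eta s\big),\qquad \Lambda_n=\{s:|s-b_n|\le\tfrac12,\ \Gamma(s)\le2\}.$$

**Lemma 8.** Every sufficiently large $s$ with $\Gamma(s)\le2$ lies in some $\Lambda_n$. For large $n$ the set $\Lambda_n$ is nonempty, and
$$\max_{s\in\Lambda_n}|s-b_n|\to0,\qquad\min_{\Lambda_n}\Gamma\to1.$$

*Proof.* Let $s\to\infty$ with $\Gamma(s)\le2$. Write $s=b+\delta$ and $\eta s=a+\delta'$, where $b$ and $a$ are the nearest integers. Then $\delta,\delta'=O(b^{-2})$ and $b\eta-a=\delta'-\eta\delta$. By Cauchy–Schwarz,
$$\Gamma(s)=(1+o(1))(1+\eta^2)b^4(\delta^2+\delta'^2)\ge(1+o(1))\,b^4(b\eta-a)^2.$$
In particular $|\eta-a/b|<1/(2b^2)$. Legendre's criterion gives $(a,b)=j(a_n,b_n)$ for some $n$ and some integer $j\ge1$. Here $n\to\infty$, since $a/b\to\eta$.

The displayed lower bound is therefore $(1+o(1))j^6$. Hence $j=1$ and $\Gamma(s)\ge1-o(1)$.

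Conversely, take $s=b_n-\eta(b_n\eta-a_n)/(1+\eta^2)$. This gives equality in Cauchy–Schwarz, so $\Gamma(s)\to1$. ∎

Fix $r\ge1$. For $z\in\mathbb R^r$ put $v(z)=(1,z,|z|^2)\in\mathbb R^{r+2}$. Note that $\|v(z)\|_1\le2r+1$ on $[0,1]^r$. For $\omega\in\mathbb R^{r+2}$ define
$$G(z,\omega,s)=(2r+1)(\Gamma(s)-1)+\sum_{i=1}^{r+2}v_i(z)\cos(\omega_is).\tag{3}$$
This is a wave family of order $4$ with parameter $p=(z,\omega)$.

In the next lemma, the set to be defined may depend on the frequencies that define it. This is what allows us to prescribe entropies exactly.

**Lemma 9.** There is $s_0$, depending only on $r$, with the following property. For every compact $Z\subset[0,1]^r\times[0,1]^{r+2}$ there is $\omega\in[0,1]^{r+2}$ such that, for all $z\in\mathbb R^r$:

- if $(z,\omega)\in Z$, then $G(z,\omega,s)\ge0$ for all $s\ge s_0$;
- if $(z,\omega)\notin Z$, then $\liminf_{s\to\infty}G(z,\omega,s)<0$.

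*Proof.* Put
$$\theta_n=\max_{s\in\Lambda_n}|s-b_n|+\frac{4\pi b_n}{b_{n+1}},\qquad e_n=(2r+1)\Big(\theta_n+\big|\min_{\Lambda_n}\Gamma-1\big|\Big).$$
Both tend to $0$. Fix $n_0$ such that $b_{n_0}\ge4\pi$, and such that $\Lambda_n\ne\varnothing$ and $e_n\le1$ for $n\ge n_0$. Choose $s_0$ so that every $s\ge s_0$ with $\Gamma(s)\le2$ lies in some $\Lambda_n$ with $n\ge n_0$.

**Construction of $\omega$.** Let $(c'_n)_{n\ge n_0}$ list the rational vectors of $[-1,1]^{r+2}$, each infinitely often. We construct nested closed cubes $B_n$ of side $4\pi/b_n$, starting from $B_{n_0}=[0,4\pi/b_{n_0}]^{r+2}$.

Given $B_n$, let
$$Z_n=\{z:(z,\omega')\in Z\text{ for some }\omega'\in B_n\}.$$
If $\langle v(z),c'_n\rangle\ge e_n$ for all $z\in Z_n$, put $c_n=c'_n$. Otherwise put $c_n=(1,0,\dots,0)$. In either case
$$\langle v(z),c_n\rangle\ge e_n\qquad(z\in Z_n).\tag{4}$$
The first half of the $i$th side of $B_n$ has length $2\pi/b_n$. It therefore contains a point $\xi_i$ with $\cos(b_n\xi_i)=c_{n,i}$. Set
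$$B_{n+1}=\prod_i[\xi_i,\xi_i+4\pi/b_{n+1}].$$
This cube lies in $B_n$, since $b_{n+1}\ge2b_n$. Let $\omega$ be the common point of all the cubes. Then
$$|\cos(\omega_is)-c_{n,i}|\le\theta_n\qquad(s\in\Lambda_n,\ n\ge n_0).\tag{5}$$

**Points of $Z$.** Let $(z,\omega)\in Z$ and $s\ge s_0$. If $\Gamma(s)>2$, then $G\ge0$ by (3). Otherwise $s\in\Lambda_n$ for some $n\ge n_0$. Since $z\in Z_n$, (4) and (5) give $G\ge\langle v(z),c_n\rangle-e_n\ge0$.

**Points outside $Z$.** Let $(z_0,\omega)\notin Z$. By compactness, there is $\delta>0$ such that for all large $n$,
$$Z_n\subset Y:=\{z\in[0,1]^r:|z-z_0|\ge\delta\}.$$
The function $|z-z_0|^2-\delta^2/2$ is linear in $v(z)$. After scaling and slightly perturbing its coefficients, we obtain a rational $c\in[-1,1]^{r+2}$ such that $\langle v(z_0),c\rangle<0$ and $\langle v(z),c\rangle$ has a positive lower bound on $Y$.

Since $e_n\to0$, we have $c_n=c$ for infinitely many $n$. For these $n$, let $s_n$ minimize $\Gamma$ on $\Lambda_n$. By (5) and Lemma 8,
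$$G(z_0,\omega,s_n)\to\langle v(z_0),c\rangle<0.\qquad∎$$

## 5. Proofs of Theorems 1 and 2

Use the family (3) with $r=d+1$. Write $z=(x,u)$, where $x\in\mathbb R^d$ and $u\in\mathbb R$. In Section 3 take $y(p)=(1+u)/8$ and $\mathcal P=[0,1]^{2r+2}$. Here $q_0=(1-t)^5$. Write $\hat p=(X,\hat u,\hat\omega)$. All smallness conditions on $\varepsilon$ below depend only on $d$.

By Lemmas 7 and 9, for every compact $Z\subset\mathcal P$ there is $\omega\in[0,1]^{r+2}$ such that
$$\{f\in\Omega:D(f)=0,\ \hat\omega(f)=\omega\}=\{f_{z,\omega}:(z,\omega)\in Z\}.\tag{6}$$
This set is compact, and each of its elements satisfies $q_0/16\le f\le1/3$.

Formula (2) also gives the following estimates in the supremum norm, uniformly on $\mathcal P$:
$$f_{x,u,\omega}=\frac{1+u}8\,q_0+O(\varepsilon),\qquad f_{x,u',\omega}-f_{x,u,\omega}=(u'-u)\Big(\frac{q_0}8+O(\varepsilon)\Big).\tag{7}$$

### Proof of Theorem 1

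Take $Z=K\times\{0\}\times[0,1]^{r+2}$. The statistic
$$D+|\hat\omega-\omega|^2$$
is nonnegative, and its zero set is (6). The map $X$ sends that set bijectively onto $K$.

This statistic and $X$ can be written with patterns of one length $k$, independent of $\omega$. The statistic then defines a supporting hyperplane $\Pi$ of $E_k$, and $X$ defines a linear map. The restriction $X:\Pi\cap E_k\to K$ is a continuous bijection of compact sets. ∎

### Proof of Theorem 2

Fix $h_0,h_1$ with
$$\operatorname{Ent}(q_0/8)<h_0<h_1<\operatorname{Ent}(q_0/4).$$
The function $e(p)=\operatorname{Ent}(\max(f_p,0))$ is continuous on $\mathcal P$, by dominated convergence. For small $\varepsilon$, (7) gives
$$e(x,0,\omega)<h_0<h_1<e(x,1,\omega)\tag{8}$$
for all $x$ and $\omega$ in the unit cubes.

Fix $b$ with $0<b<\frac1{16}\int q_0$ and $H(b)<h_0$. Define
$$T=\big((\rho_1-b)D,\ \hat\omega\big).$$
We use constraint values of the form $\tau=(0,\omega)$. If $T(f)=\tau$, then either $f$ lies in the set (6) or $\rho_1(f)=b$. In the second case Jensen's inequality gives
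$$\operatorname{Ent}(f)\le H(b)<h_0.\tag{9}$$

**The constraint values are interior.** Consider the functions
$$f^\circ_{a,p}=q_0\cdot\Big(a+\varepsilon\sum_jp_jt^j\Big),\qquad\text{for which }\hat p(f^\circ_{a,p})=p.$$
Given $p\in\mathcal P$, the equation $\rho_1(f^\circ_{a,p})=b$ has a solution $a=b/\!\int q_0+O(\varepsilon)$. For small $\varepsilon$, this function lies in $\Omega$, and so do the functions with nearby $(a,p)$.

It differs from $f_p$, because $\rho_1(f_p)>b$ by (7). So $D>0$ there. At this point,
$$\partial_a\big[(\rho_1-b)D\big]=D\int q_0\ne0.$$
By the inverse function theorem, $(0,p)$ is interior to the feasible region of $((\rho_1-b)D,\hat p)$. Coordinate projections are open, so the interior assertions in (a) and (b) follow.

**Part (a).** Take
$$Z=\{(x,u,\omega)\in\mathcal P:e(x,u,\omega)\le h(x)\}.$$
This set is compact, since $h$ is upper semicontinuous. Let $\omega$ be as in (6).

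Every element of (6) with $X=x$ has entropy at most $h(x)$. By (8) and the intermediate value theorem, one of them has entropy exactly $h(x)$. Together with (9), this proves (a).

**Part (b).** Take
$$Z=\{(x,u,\omega)\in\mathcal P:x\in K,\ e(x,u,\omega)=h_0\}.$$
By (8), $X$ maps the set (6) onto $K$. By (9), this set is exactly the set of limit shapes at $(0,\omega)$. It remains to show that $X$ is injective on it.

Suppose that it contains $f=f_{x,u,\omega}$ and $g=f_{x,u',\omega}$ with $u<u'$. Since $q_0/16\le g\le1/3$,
$$\log2\le H'(g)\le\log(16/q_0),$$
and the upper bound is integrable. Concavity of $H$ and (7) give
$$\operatorname{Ent}(g)-\operatorname{Ent}(f)\ge\int H'(g)(g-f)\ge(u'-u)\Big(\frac{\log2}8\int q_0-O(\varepsilon)\Big)>0.$$
This is a contradiction, because both entropies equal $h_0$. ∎

## 6. Undecidability

We need a rational statistic that penalizes non-integrality at a polynomial rate.

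**Lemma 10.** For every $r$ there are rational statistics $\hat\omega=(\hat\omega_0,\dots,\hat\omega_r)$ and $D\ge0$, an integer $R\ge1$ with $|\hat\omega|\le R$ on $\Omega$, and a constant $C_0>0$ with the following properties. Write $\omega=\hat\omega(f)$, and put $\nu=(\omega_1,\dots,\omega_r)/\omega_0$ when $\omega_0\neq0$.

(a) For every $n\in\mathbb Z^r$ there is $f\in\Omega$ with $D(f)=0$, $\omega_0\ne0$ and $\nu=n$.

(b) If $f\in\Omega$, $\omega_0\ne0$ and $\gamma=\max_i\operatorname{dist}(\nu_i,\mathbb Z)$, then $D(f)\ge(\gamma|\omega_0|/R)^{C_0}$.

*Proof.* Apply Section 3 to the rational wave family of order $0$
$$G(\omega,s)=\sin^2(\omega_0s)-\omega_0^2\sum_{i=1}^r\sin^2(\omega_is).$$
Take $y=1/8$, $s_0=0$, $\mathcal P$ the unit ball, and a small rational $\varepsilon$. Put $\hat\omega=\hat p$.

(a) Choose $\omega=\omega_0(1,n)$ with $0<|\omega|\le1$. The inequality $|\sin(n_i\theta)|\le|n_i||\sin\theta|$ gives $G\ge0$. So $f_\omega\in\Omega$ by Lemma 7(iii), and $D(f_\omega)=0$.

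(b) Assume $\gamma>0$, and put $\beta=\gamma|\omega_0|/R\le1/2$. Below, $c$ and $C$ denote positive constants independent of $f$.

Let $q$ be given by Lemma 6(ii), and put $g=q_0/8+\varepsilon G+q$. The coefficients of $q$ are bounded and $q(1)=0$, so
$$g(t)\le\varepsilon G(\omega,s)+C/(1+s).$$

Let $i$ attain the maximum defining $\gamma$. Of any two consecutive integers $j$, at least one satisfies $\operatorname{dist}(j\nu_i,\mathbb Z)\ge\gamma/2$. For such a $j>0$, put $s_*=j\pi/|\omega_0|$. Then $\sin(\omega_0s_*)=0$ and $|\sin(\omega_is_*)|\ge\gamma$, so $G(\omega,s_*)\le-\beta^2$. Since $|\partial_sG|\le C$, we have $G\le-\beta^2/2$ on $[s_*,s_*+c\beta^2]$.

Fix a large constant $C_1$. Because $|\omega_0|\ge\beta$, we can choose $j$ so that
$$C_1\beta^{-2}\le s_*\le(C_1+2\pi)\beta^{-2}.$$
Then $g\le-\varepsilon\beta^2/4$ on the corresponding $t$-interval. That interval has length at least $c\beta^6$ and distance at least $c\beta^2$ from $1$.

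Take $\varphi\ge0$ supported in this interval, with $\int\varphi=1$ and $\|\varphi\|_{C^1}\le C\beta^{-12}$. Since $f\ge0$, Lemma 6(ii) gives
$$\varepsilon\beta^2/4\le\int(f-g)\varphi\le C\beta^{-C}D(f)^{1/2}.$$
As $\beta\le1/2$, the constants can be absorbed into the exponent. ∎

### Proof of Theorem 3

By the Davis–Putnam–Robinson–Matiyasevich theorem [14], there is an integer polynomial $P(a,n_1,\dots,n_r)$ for which no algorithm decides, given $a\in\mathbb N$, whether $P_a=P(a,\cdot)$ has a zero in $\mathbb Z^r$. Let $l=\deg P$. Let $\kappa_a$ be one plus the sum of the absolute values of the coefficients of $P_a$. Use Lemma 10, and put $\zeta=\omega_0/(2R)$, so that $|\zeta|\le1/2$.

Suppose that $P_a$ has no integer zero, and that $f$ satisfies $\omega_0\ne0$ and $2P_a(\nu)^2<1$. At a nearest integer vector $n$ to $\nu$ we have $|P_a(n)|\ge1$. Both $n$ and $\nu$ have norm $O(1/|\zeta|)$. The mean value theorem gives
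$$\tfrac14\le|P_a(n)-P_a(\nu)|\le C\gamma\,\kappa_a|\zeta|^{-l}.$$
By Lemma 10(b), there is an integer $N>l$, independent of $a$ and $f$, such that in this situation
$$D(f)\ge(|\zeta|/\kappa_a)^{2N}.\tag{10}$$

Now define, for every $a$,
$$T_a=\zeta^{2N}\big(2P_a(\nu)^2-1\big)+\kappa_a^{2N}D.$$
Since $N>l$, the first term is a polynomial in $\hat\omega$ of degree at most $2N$, divisible by $\hat\omega_0$. So $T_a$ is a rational statistic whose length is bounded independently of $a$. Its coefficients are computable from $a$.

If $P_a$ has no integer zero, then $T_a\ge0$ on $\Omega$. Indeed, the first term is at least $-\zeta^{2N}$, and (10) applies whenever it is negative.

If $P_a$ has an integer zero, Lemma 10(a) gives $f$ with $T_a(f)=-\zeta^{2N}<0$. Clearing denominators completes the reduction. ∎

## 7. Permutations

A permuton $\mu$ is a probability measure on the unit square with uniform marginals. The density $d(\sigma,\mu)$ is the probability that $|\sigma|$ independent points of $\mu$ form the pattern $\sigma$. Permutons describe exactly the limits of pattern densities of large permutations, and their random samples converge to them [9].

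A product of densities is a computable rational combination of longer densities. To see this, split one large sample at random into independent samples.

For a binary word $x$, let $\pi(x)$ be the permutation that lists the positions of the zeros in increasing order, followed by the positions of the ones in increasing order. The following facts are immediate.

- The permutations $\pi(x)$ are exactly those with at most one descent.
- The entries of $\pi(x)$ belonging to a subsequence $w$ of $x$ form the pattern $\pi(w)$.
- If $w$ contains $10$, then $\pi(w)$ has a descent and determines $w$.

Let $U=\sum c_w\rho_w$ involve only words containing $10$. By the shuffle formula, every statistic $\rho_{10}T$ has this form. Put
$$\widetilde U=\sum c_w\,d(\pi(w),\cdot).$$
Then $\widetilde U(\pi(x))=U(x)$.

Let $\delta(\mu)$ be the probability that a four-point sample has at least two descents. Two descents are always witnessed by at most four entries. So for $n\ge4$, an $n$-point sample has at least two descents with probability at most $n^4\delta(\mu)$.

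Taking limits of $x$ and $\pi(x)$ together, every $f\in\Omega$ gives a permuton $\mu$ with $\delta(\mu)=0$ and
$$d(\sigma,\mu)=\sum_{w:\ \pi(w)=\sigma}\rho_w(f)\quad\text{for all }\sigma.\tag{11}$$
Conversely, every $\mu$ with $\delta(\mu)=0$ arises in this way, because its samples have the form $\pi(x)$ and $\Omega$ is compact. When (11) holds, $\widetilde U(\mu)=U(f)$.

### Proof of Theorem 4(a)

Given a rational word statistic $T$, write $U=\rho_{10}T=\sum_{|w|=k}c_w\rho_w$ with $k\ge4$. Let $M=\max|c_w|$. We claim that $T\ge0$ on $\Omega$ if and only if
$$\widetilde U^{\,5}+(17k^4M)^5\,\delta\ge0\quad\text{for all permutons}.\tag{12}$$

Suppose that $T(f)<0$. After mixing $f$ slightly with the constant $1/2$, we may assume that $\rho_{10}(f)>0$. The permuton in (11) then violates (12).

Suppose instead that $T\ge0$. Compare a word $x$ of length $n\ge k$ with its step function. Since $k$ independent points fall in distinct cells with probability at least $1-\binom k2/n$, we get $U(x)\ge-Mk^2/n$. Averaging over $n$-point samples of $\mu$ gives
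$$\widetilde U(\mu)\ge-M\big(k^2/n+n^4\delta\big).$$
If $\delta=0$, let $n\to\infty$. Otherwise take $n=\lceil k\delta^{-1/5}\rceil$. In both cases $\widetilde U\ge-17k^4M\delta^{1/5}$, which is (12).

Inequality (12) can be rewritten effectively as a linear inequality of pattern length $5k$. Theorem 3 completes the proof. ∎

### Proof of Theorem 4(b)

Use the construction of Section 5. The formula $\rho_{10}(f)=2\int(1-t)f-(\int f)^2$ makes sense for every $f_p$, and gives $\rho_{10}(yq_0)=2y/7-y^2/36$. For small $\varepsilon$, (7) shows that $u\mapsto\rho_{10}(f_{x,u,\omega})$ is strictly increasing on $[0,1]$ and takes the value $c=\rho_{10}(3q_0/16)>0$.

Apply (6) with
$$Z=\{p\in\mathcal P:x\in K,\ \rho_{10}(f_p)=c\},$$
and put $T=D+|\hat\omega-\omega|^2$. Then $X$ maps the zero set of $T$ bijectively onto $K$, and $\rho_{10}=c$ on that set. By (11), the affine section
$$\delta=0,\qquad\widetilde{\rho_{10}}=c,\qquad\widetilde{\rho_{10}T}=0$$
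consists of the density vectors of the corresponding permutons. The linear map $c^{-1}\widetilde{\rho_{10}X}$ sends it bijectively onto $K$. ∎

## 8. A phase transition at pattern length three

### Proof of Theorem 5

Put $F=If$ and $a=F(1)$. Direct integration gives
$$\rho_1=a,\qquad\rho_{10}=2\int F-a^2,\qquad\rho_{110}=3\int F^2-a^3,$$
$$\rho_{100}=3\int(1-a-t+F)^2-(1-a)^3.$$
Let $u=2F-t$. These formulas show that $T$ is related, by a polynomial automorphism of $\mathbb R^4$, to
$$\Phi(f)=\Big(u(1),\ \int u,\ \int tu,\ \int u^2\Big).$$
We may therefore work with $\Phi$. Let $\delta_*>0$ be the maximum of the last coordinate when the first three vanish. Fix $0<\delta<\delta_*$ and put $\tau=(0,0,0,\delta)$.

**The point is interior.** Scaling down a function $u$ that attains $\delta_*$ gives a function with $\Phi=\tau$ and $\|u'\|_\infty<1$. This $u$ is nonzero and orthogonal to $1$ and $t$. So the differential
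$$v\mapsto\Big(v(1),\ \int v,\ \int tv,\ 2\int uv\Big)$$
is surjective on Lipschitz functions $v$ with $v(0)=0$. Hence $\tau$ is interior to $E_\Phi$.

**The limit shape is not unique.** The map $f\mapsto1-f$ preserves entropy and sends $u$ to $-u$. It therefore permutes the limit shapes at $\tau$. It fixes none of them, since $\delta>0$.

**The entropy is not differentiable.** Suppose that $S_\Phi$ is differentiable at $\tau$. By the same symmetry, its gradient is $(0,0,0,\lambda)$ for some $\lambda$. Let $f$ be a limit shape at $\tau$, and put $\psi(t)=4\lambda\int_t^1u$. For $g\in\Omega$ and $f_\theta=f+\theta(g-f)$, concavity gives, as $\theta\downarrow0$,
$$\theta\big(\operatorname{Ent}(g)-\operatorname{Ent}(f)\big)\le S_\Phi(\Phi(f_\theta))-S_\Phi(\tau)=\theta\int\psi\,(g-f)+o(\theta).$$
Thus $f$ maximizes $\int(H(g)-\psi g)$ over $g\in\Omega$. Hence $f=1/(1+e^\psi)$ almost everywhere, and
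$$u'=-\tanh(\psi/2),\qquad\psi'=-4\lambda u,\qquad u(1)=\psi(1)=0.$$
Uniqueness for this differential equation gives $u\equiv0$. This contradicts $\delta>0$. ∎
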